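# Buying a Third Opinion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal buys unverifiable information from agents who learn flexibly, at a cost of $\kappa$ per unit of entropy, and who cannot be fined. A single agent's rent grows without bound in the precision demanded of him. We show that three agents, consulted in turn, will supply *any* information for its first-best cost plus at most $40\kappa$, whatever the number of states, the prior and the precision. This remains true if the state is never observed. With two agents no such bound holds, under any dynamic mechanism. In decision problems with stakes $\bar u$, the worst-case agency loss is therefore $\kappa\log(\bar u/\kappa)+O(\kappa)$ with one or two agents, and of order $\kappa$ with three or more.

***Keywords:*** Delegated expertise, Limited liability, Rational inattention, Scoring rules

***JEL Classifications:*** D82; D83; D86

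## 1 Introduction

When a decision matters, people ask more than one expert. One reason is that no single expert can know enough. This paper gives a reason that applies even when any one of them could learn everything, at no greater cost than a team: it is much cheaper to *motivate* three.

We start from Whitmeyer and Zhang (2022). Their agent may run any experiment, and neither the experiment nor its result can be verified. If he is risk neutral and can be fined, the principal pays only the cost of learning. If he cannot be fined and has a low outside option, he collects a rent. Under the entropy cost, this rent diverges as the requested beliefs approach certainty, although the cost of learning stays bounded. Is expensive precision inherent in soft information, or does it come from the way the information is bought?

Our main result is that the divergence can be eliminated. Three agents can be induced to produce any distribution over posteriors, to any accuracy, for a total rent of at most $40\kappa$. With more agents, $7\kappa$ suffices. These constants depend on no feature of the problem. One agent proposes a conclusion, and then all three take turns raising or lowering the odds on it by a fixed factor. The result survives when transfers can depend only on reports, so the state need not be contractible.

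Next, we show that three is the smallest number that works. We allow the principal any number of rounds, private messages and randomization. Even so, with two equally likely states and a symmetric target, a second agent saves her less than $\kappa\log 2$ relative to a one-shot contract with one agent. We also show that no number of agents brings the rent to zero. Together, these results determine the worst-case agency loss, up to an additive constant times $\kappa$, for every number of agents.

Both main results come from one observation. An agent's rent is determined by how much logarithmic score he could *lose* if he knew the state and tried to mislead the principal while his colleagues behaved. Two honest colleagues overrule him before he can lose much. With one colleague, the principal cannot tell which of the two is misleading her.

Section 2 describes the model and Section 3 the principal's problem. Section 4 computes rents. Section 5 shows what three agents can do, Section 6 gives the lower bounds, and Section 7 discusses the assumptions. Omitted proofs are in Appendix A.

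### 1.1 Related Literature

Whitmeyer and Zhang (2022) and Sharma, Tsakas and Voorneveld (2025) find the cheapest one-shot contract for one agent under limited liability. Clark and Reggiani (2021) describe Pareto-optimal contracts, and Xia (2025) allows only a noisy signal of the state to be contractible. Li and Libgober (2023) study dynamic contracts with a single forecaster.

The closest multi-agent paper is Bloedel and Segal (2023), who study general dynamic mechanisms for rationally inattentive agents. They show that prediction markets attain the first best under risk neutrality, and that under risk aversion even a large crowd cannot approximate it. Section 4 builds on the link between incentive compatibility and scoring rules that they identify. Proposition 6.2 is a quantitative, limited-liability counterpart of their negative result. To our knowledge, the uniform upper bound on rents and the separation between two and three agents are new.

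Gromb and Martimort (2007) show, with a fixed signal technology, that agency costs exhibit diseconomies of scale and can favor hiring several experts. Our transfers modify Hanson's (2003) logarithmic market scoring rule to make it nonnegative. Its good incentive properties under conditionally independent signals go back to Chen et al. (2010). To dispense with the state, we combine peer comparison (Miller, Resnick and Zeckhauser, 2005; Azrieli, 2021) with rare monitoring (Rahman, 2012; Ichihashi, Li and Zou, 2026). The lower bounds borrow the cut-and-paste method from communication complexity (Bar-Yossef et al., 2004; Jayram, 2009).

## 2 The Model

The state $\theta$ lies in a set $\Theta$ with $n<\infty$ elements, and the common prior $\mu$ has full support. The principal (she) has a continuous payoff $V(x)$ from holding posterior $x\in\Delta(\Theta)$. There are $k$ agents, and everyone is risk neutral. Logarithms are natural, $D(\cdot\|\cdot)$ is the Kullback–Leibler divergence, and $I$ is mutual information.

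The principal commits to a *mechanism* with finitely many rounds, in which the agents are active in cyclic order. In each round:

1. The principal sends the active agent a private message, which may be random and may depend on all earlier messages and reports.
2. The agent, whose private history is now $g$, chooses an experiment $a(s\mid\theta,g)$ and privately observes its signal $s$. He pays $\kappa>0$ times the expected reduction in the entropy of his own belief. His expected cost is thus $\kappa I(\theta;s\mid g)$.
3. The agent sends a private report.

Message, signal and report sets are finite. Given $\theta$ and $g$, the signal is independent of the rest of the past. Any randomization by an agent is included in his signal, so his report is a function of $(g,s)$. The principal can skip an agent by allowing him only one report, and she can disclose or withhold earlier reports. Other orders of play, including simultaneous ones, are therefore covered.

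At the end, the principal receives $V(x)$, where $x$ is her posterior. She pays each agent $i$ a transfer $t_i\ge0$ that depends on the messages, the reports and $\theta$. Outside options are zero, so limited liability implies participation at every stage. The solution concept is Nash equilibrium, and the principal selects the equilibrium.

## 3 The Principal's Problem

### 3.1 The First-Best Benchmark

A distribution over posteriors $F$ is always understood to have mean $\mu$. Acquiring it directly costs
$$C(F)=\kappa\int D(x\|\mu)\,dF(x).$$

Dividing the work does not lower this cost. Let $H$ be the complete history, including everyone's signals, just before a signal $s$ is drawn. Since $g$ is a function of $H$, and $s$ is independent of $H$ given $(\theta,g)$, we have $I(\theta;s\mid g)\ge I(\theta;s\mid H)$. The chain rule and the data-processing inequality then give the following.

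**Observation 3.1.** *If the principal's posterior has distribution $F$, the agents' expected learning costs sum to at least $C(F)$.*

### 3.2 The Contracting Problem

Consider sequences of $k$-agent mechanisms and equilibria along which the distribution of the principal's posterior converges weakly to $F$. The *price* $\Gamma_k(F)$ is the lowest limit of expected total transfers along such a sequence. We write $\Gamma_\infty$ when the number of agents is unrestricted. Taking limits lets us price full revelation, and because $V$ is continuous it does not change the principal's value.

Her *agency loss* is
$$\max_F\left\{\int V\,dF-C(F)\right\}-\sup_F\left\{\int V\,dF-\Gamma_k(F)\right\}.$$

### 3.3 An Example

Let there be two equally likely states, and let $F_\varepsilon$ put equal weight on the beliefs $\varepsilon$ and $1-\varepsilon$. Its first-best cost is below $\kappa\log2$. The cheapest one-shot contract with one agent (Whitmeyer and Zhang, 2022, Proposition 6.2) pays $\kappa\log\frac{1-\varepsilon}{\varepsilon}$ for a correct report and nothing otherwise. It leaves a rent of $\kappa\log\frac1{2\varepsilon}$.

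We will see that every two-agent mechanism leaves a rent of at least $\kappa\log\frac1{4\varepsilon}$. Full revelation thus has an infinite price with one or two agents. With three, its price is at most $\kappa(\log2+40)$.

## 4 Preliminary Results

We first bound rents in an arbitrary mechanism and equilibrium. Let $P_\theta$ be the law of the complete history in state $\theta$. Let $r_i(s\mid g)$ be the equilibrium probability of agent $i$'s signal given his private history, defined arbitrarily off path. Drawing signals from $r_i$ imitates his equilibrium behavior without learning anything. Let $P^i_\theta$ be the law in state $\theta$ when he alone does so.

Call a law $Q$ *available to $i$ in state $\theta$* if its support lies in that of $P^i_\theta$ and he can generate it in that state by changing only the probabilities of his own signals. Define
$$w_i(\theta)=\mathbb E_{P_\theta}[t_i]-\kappa D(P_\theta\|P^i_\theta).$$
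His equilibrium payoff is $\sum_\theta\mu(\theta)w_i(\theta)$. By Observation 3.1,
$$\mathbb E\sum_i t_i\ \ge\ C(F)+\sum_i\sum_\theta\mu(\theta)w_i(\theta).\tag{1}$$

**Lemma 4.1.** *The laws $P_\theta$ and $P^i_\theta$, over all $\theta$ and $i$, have a common support. For every $Q$ available to $i$ in state $\theta$,*
$$w_i(\theta)\ge\kappa\,\mathbb E_Q\log\frac{P^i_\theta}{P_\theta}.$$
*In particular, $w_i(\theta)\ge\kappa D(P^i_\theta\|P_\theta)\ge0$.*

This bound is attained when reports are public. A *protocol* assigns a full-support belief $x_h$ to each history of reports $h$, with $x_\varnothing=\mu$. To each nonterminal $h$ it also assigns probabilities $q(m\mid h)>0$ of the next report, with $\sum_m q(m\mid h)x_{hm}=x_h$. The principal announces $h$. The active agent *obeys* if he runs the experiment that yields $m$ in state $\theta$ with probability
$$q_\theta(m\mid h)=q(m\mid h)\,\frac{x_{hm}(\theta)}{x_h(\theta)}$$
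and reports the result. The *score* of his report is $\log\big(x_{hm}(\theta)/x_h(\theta)\big)$, and his *loss* is minus his score.

Imagine a *saboteur*: an agent who knows $\theta$ and reports so as to maximize his expected total loss, while the others obey. His value $R^i_h(\theta)$ is zero at terminal histories, and otherwise
$$R^i_h(\theta)=\begin{cases}\max_m\left\{\log\dfrac{x_h(\theta)}{x_{hm}(\theta)}+R^i_{hm}(\theta)\right\}&\text{if $i$ is active at $h$,}\\[3mm]\sum_m q_\theta(m\mid h)R^i_{hm}(\theta)&\text{if not.}\end{cases}$$

**Lemma 4.2.** *Let a protocol's terminal belief have distribution $F$. The cheapest nonnegative transfers that make obedience an equilibrium have expected total*
$$C(F)+\kappa\sum_i\sum_\theta\mu(\theta)R^i_\varnothing(\theta).$$
*It is optimal to pay agent $i$, for each report $m$ that he makes at a history $h$, the amount*
$$\kappa\left[\log\frac{x_{hm}(\theta)}{x_h(\theta)}+R^i_h(\theta)-R^i_{hm}(\theta)\right].\tag{2}$$

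With one round, (2) is the contract of Whitmeyer and Zhang. In general, the principal wants a protocol that reaches $F$ and in which no single agent can lose much.

## 5 Main Results I. Three Agents

### 5.1 A Universal Bound on Rents

**Theorem 5.1.** *For every finite state space, every prior and every distribution over posteriors $F$,*
$$\Gamma_3(F)\le C(F)+40\kappa\qquad\text{and}\qquad\Gamma_\infty(F)\le C(F)+7\kappa.$$
*Hence, for every $V$, the agency loss with three agents is at most $40\kappa$.*

Here is the protocol for an $F$ with finite support $\{\xi_m\}$. It has parameters $\lambda>1$, $\omega_0>1$ and $N\in\mathbb N$, and it consists of at most $N$ *trials*. A trial starts from positive weights $\pi$ on the support and the belief $b=\sum_m\pi(m)\xi_m$. Initially $\pi$ is given by $F$, so $b=\mu$. For a candidate $m$ and odds $\omega>0$, define the weights and belief
$$\pi^{m,\omega}=\frac{\pi+\omega\delta_m}{1+\omega},\qquad x^{m,\omega}=\frac{b+\omega\xi_m}{1+\omega}.$$

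1. **Proposal.** The active agent names a candidate. Report $m$ has probability $\pi(m)$ and moves the belief to $x^{m,\omega_0}$.
2. **Checking.** In each of the next $3N$ rounds, the active agent moves the odds from $\omega$ to $\lambda\omega$ or to $\omega/\lambda$. The respective probabilities are
$$\frac{1+\lambda\omega}{(1+\lambda)(1+\omega)}\qquad\text{and}\qquad\frac{\lambda+\omega}{(1+\lambda)(1+\omega)}.$$
3. **Verdict.** If the final odds exceed one, the protocol stops. Otherwise the trial *fails*, and the next one starts from the weights $\pi^{m,\omega}$.

Every step preserves the mean of the weights, and every belief has full support, so this is a protocol. A trial has $3N+1$ rounds, so the role of proposer rotates among three agents.

The proposal may carry a great deal of information. But it leaves weight $1/(1+\omega_0)$ on the old belief, so the proposer can lose at most $\log(1+\omega_0)$. This makes the bound independent of the number of states.

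Checking supplies the precision. A saboteur can lose much only while the public odds disagree with what the true state implies about the candidate. Two obedient reports reduce this disagreement by more than one of his can restore it, so his expected losses decay geometrically.

### 5.2 No Contractible State

**Proposition 5.2.** *The bound $\Gamma_3(F)\le C(F)+40\kappa$ still holds if transfers may depend only on messages and reports.*

The principal occasionally asks each agent, in private, for a nearly perfect signal. She then settles each agent's account against a colleague's report. This audit is expensive, but it can be made arbitrarily rare.

## 6 Main Results II. Lower Bounds

### 6.1 Two Agents

With two states, we identify a belief with the probability of state $1$.

**Theorem 6.1.** *If $\Theta=\{0,1\}$, then for every prior and every $F$,*
$$\Gamma_2(F)\ \ge\ C(F)+2\kappa\min\{\mu,1-\mu\}\,\log\frac{\mu(1-\mu)}{\int x(1-x)\,dF(x)}.$$

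Consider play in which agent 1 behaves as in state $0$ and agent 2 behaves as in state $1$. This could be state $1$ with agent 1 as the saboteur, or state $0$ with agent 2 as the saboteur. A mechanism that distinguishes the states sharply must expose at least one of them to a large loss. The delicate step is to show that withholding one agent's reports from the other cannot reduce these losses.

### 6.2 Any Number of Agents

**Proposition 6.2.** *For every finite state space, prior and $F$,*
$$\Gamma_\infty(F)\ge C(F)+\frac\kappa4\left[1-\int\Big(\sum_\theta\sqrt{\mu(\theta)x(\theta)}\Big)^2dF(x)\right].$$

The bracket is positive unless $F$ is uninformative.

We can now describe the worst case. Let $\Lambda_k(\bar u)$ be the supremum of the $k$-agent agency loss over all finite state spaces, priors and decision problems with payoffs in $[0,\bar u]$.

**Corollary 6.3.** *If $\bar u\ge13\kappa$, then*
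$$\kappa\log\frac{\bar u}\kappa-2\kappa\ \le\ \Lambda_2(\bar u)\ \le\ \Lambda_1(\bar u)\ \le\ \kappa\log\frac{\bar u}\kappa+\kappa,$$
*whereas $\kappa/16\le\Lambda_k(\bar u)\le40\kappa$ for every $k\ge3$.*

## 7 Discussion

**Other costs of learning.** The universal constant and the three-agent result use the entropy cost. The finite price of certainty does not. Suppose an agent who moves his belief from $x$ to a random $x'$ pays $\kappa(\mathbb E c(x')-c(x))$. Let $c$ be convex and continuous on $\Delta(\Theta)$, and twice continuously differentiable on its interior. Write $e_\theta$ for the degenerate belief on $\theta$, and let
$$U(x)=\sum_\theta x(\theta)c(e_\theta)-c(x),\qquad \bar U=\max_x U(x).$$

**Proposition 7.1.** *There are mechanisms, each consulting every agent once, that approach full revelation with expected transfers of at most $(4n+36)\kappa\bar U$. The agency loss in any decision problem is therefore bounded independently of the stakes.*

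**Equilibrium selection.** We construct one equilibrium and do not consider collusion. When the state is not contractible, there are also equilibria in which nobody learns.

**The constants.** We have not optimized them. In particular, the number $40$ shows that rents stay bounded, and is too crude to indicate the stakes at which a third agent starts to pay off.

## A Omitted Proofs

We repeatedly use one fact. In a given state, the probability of a complete history is a product of one factor for the principal and one for each agent. The principal's factor is the product of her message probabilities and does not depend on the state. An agent's factor is the product of his signal probabilities, and it depends on the history only through what he observes.

### A.1 Lemma 4.1 Proof

Let agent $i$ keep his signal sets and reporting rule but use arbitrary experiments $a$. Write $P^a_\theta$ for the resulting law in state $\theta$. In each of his rounds,
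$$I(\theta;s\mid g)\le\mathbb E\log\frac{a(s\mid\theta,g)}{r_i(s\mid g)},$$
with equality when $r_i$ is the actual law of $s$ given $g$. His cost is therefore at most $\kappa\sum_\theta\mu(\theta)D(P^a_\theta\|P^i_\theta)$, with equality in equilibrium.

His equilibrium strategy is a best response, and $a$ can be chosen state by state. Hence $P_\theta$ maximizes
$$\mathbb E_P[t_i]-\kappa D(P\|P^i_\theta)$$
over the laws $P$ that he can generate in state $\theta$. This set is convex by perfect recall. Moreover $P_\theta\ll P^i_\theta$, since $\mu$ has full support.

Move from $P_\theta$ toward an available $Q$. If $Q$ charged a history outside the support of $P_\theta$, the directional derivative of the divergence would be $-\infty$, contradicting optimality. So $Q\ll P_\theta$, and the first-order condition is
$$\mathbb E_Q\left[t_i-\kappa\log\frac{P_\theta}{P^i_\theta}\right]\le w_i(\theta).$$
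Since $t_i\ge0$, the stated inequality follows. Taking $Q=P^i_\theta$ gives the last claim and shows that $P_\theta$ and $P^i_\theta$ have the same support.

It remains to show that this support is independent of $\theta$. Suppose that, up to some move, the same histories have positive probability in every state. A move by the principal preserves this. At a move by agent $i$ after such a history, the previous paragraph implies that his equilibrium experiment $a(\cdot\mid\theta,g)$ has the support of $r_i(\cdot\mid g)$ for every $\theta$. The claim follows by induction. ∎

### A.2 Lemma 4.2 Proof

The amounts (2) are nonnegative by the definition of $R$. Fix any strategy for agent $i$, and let the others obey. Given $\theta$, the increments of $R^i_h(\theta)$ have mean zero in the others' rounds, and its terminal value is zero. Hence the terms $R^i_h(\theta)-R^i_{hm}(\theta)$ in his own rounds have expected sum $R^i_\varnothing(\theta)$, whatever he does. He therefore maximizes $\kappa$ times his expected total score, less his learning cost.

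Let $x_\tau$ be the protocol's belief after round $\tau$. Let $y_\tau$ be the true posterior given the reports and his own signals through that round. Put $d_\tau=\mathbb E D(y_\tau\|x_\tau)\ge0$, so that $d_0=0$.

In his own rounds, his expected score minus his cost divided by $\kappa$ is
$$\mathbb E\left[\log\frac{x_\tau(\theta)}{x_{\tau-1}(\theta)}-\log\frac{y_\tau(\theta)}{y_{\tau-1}(\theta)}\right]=d_{\tau-1}-d_\tau.$$
In the other rounds, both beliefs are updated with the same experiment, so
$$d_{\tau-1}-d_\tau=\mathbb E\,D\Big(\sum_\theta y_{\tau-1}(\theta)q_\theta(\cdot\mid h)\,\Big\|\,q(\cdot\mid h)\Big)\ge0.$$
The sum of $d_{\tau-1}-d_\tau$ over all rounds is at most zero. Hence so is the sum over his own rounds. Obedience gives $y_\tau=x_\tau$ and attains zero, so it is a best response.

Under obedience the scores telescope, and $\kappa$ times their expected sum is $C(F)$. This gives the stated total.

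Conversely, take any nonnegative transfers under which obedience is an equilibrium. Then $r_i=q$, and $\log(P^i_\theta/P_\theta)$ is agent $i$'s total loss. The saboteur's optimal strategy generates an available law. Lemma 4.1 gives $w_i(\theta)\ge\kappa R^i_\varnothing(\theta)$, and (1) completes the proof. ∎

### A.3 Theorem 5.1 Proof

Prices are lower semicontinuous by construction, and $C$ is continuous. So it suffices to treat $F$ with finite support. We use the protocol of Section 5.1. Put $\rho=2\sqrt\lambda/(1+\lambda)<1$.

**Step 1: one checking round.** Fix a state $\theta$, a trial and a candidate $m$. Let $z=\xi_m(\theta)/b(\theta)\ge0$. In state $\theta$, an obedient agent moves the odds up and down with probabilities
$$\frac{1+\lambda\omega z}{(1+\lambda)(1+\omega z)}\qquad\text{and}\qquad\frac{\lambda+\omega z}{(1+\lambda)(1+\omega z)}.$$
Define
$$G=\frac{\sqrt\omega}{1+\omega z},\qquad J=\frac1{1+\omega z},$$
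and let primes denote values after the round. Substitution shows that, in an obedient round,
$$\mathbb E G'=\rho G,\qquad\mathbb E J'=J.\tag{3}$$
After an arbitrary report,
$$G'\le\sqrt\lambda\,G,\qquad J'-J\le\frac{(\lambda-1)\omega z}{(\lambda+\omega z)(1+\omega z)}\le\frac{\lambda-1}{2\sqrt\lambda}\sqrt z\,G.\tag{4}$$
The loss from a report is the logarithm of
$$\frac{x^{m,\omega}(\theta)}{x^{m,\omega'}(\theta)}=1+\frac{(\omega-\omega')(z-1)}{(1+\omega)(1+\omega'z)}\le1+\frac{(\lambda-1)\,\omega|z-1|}{(1+\omega)(1+\omega z)}\le1+\frac{\lambda-1}2|z-1|\,G.\tag{5}$$

**Step 2: the protocol approaches $F$.** Let everyone obey, and do not condition on the state. The odds then move as in Step 1 with $z=1$. By (3), $1/(1+\omega)$ is a martingale during checking. So a trial fails with probability at most $2/(1+\omega_0)$.

After a successful trial, the weight off the candidate is at most $1/(1+\omega)\le\sqrt\omega/(1+\omega)$. By (3), the last quantity has mean at most $\rho^{3N}$ at the end of any trial. The terminal weights $\pi^*$ thus satisfy
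$$\mathbb E\big[1-\max_m\pi^*(m)\big]\le\Big(\frac2{1+\omega_0}\Big)^N+N\rho^{3N}\longrightarrow0.$$
The weights are a martingale, so $\mathbb E\pi^*(m)=F(\{\xi_m\})$. It follows that the distribution $F_N$ of the terminal belief converges to $F$. By convexity, $C(F_N)\le C(F)$.

By Lemma 4.2, it remains to bound the saboteurs' values uniformly in $N$. For three agents, take $\lambda=100$ and $\omega_0=10^4$, so that $\rho<1/5$. Fix a state and any strategy of a saboteur. By (3) and (4), three consecutive checking rounds multiply the mean of $G$ by at most $10/25=2/5$. Write $G_0$ for the value of $G$ just after the proposal.

**Step 3: a trial that the saboteur proposes.** His loss from the proposal is at most $\log(1+\omega_0)<10$. Whichever candidate he names, $|z-1|G_0\le\sqrt{\omega_0}=100$.

Number his checking rounds $j=0,1,\dots$. Both colleagues check before he does. So just before his round $j$, the mean of $|z-1|G$ is at most $4(2/5)^j$. By (5) and Jensen's inequality, his expected loss from checking is at most
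$$\sum_{j\ge0}\log\big(1+200(2/5)^j\big)<20.$$
Indeed, the first seven terms are less than $5.31$, $4.40$, $3.50$, $2.63$, $1.82$, $1.12$ and $0.60$. The rest sum to at most $200(2/5)^7(5/3)<0.55$. His expected loss in the trial is therefore less than $30$.

**Step 4: a trial that another agent proposes.** Write $z_m=\xi_m(\theta)/b(\theta)$, so that $\sum_m\pi(m)z_m=1$. In state $\theta$, candidate $m$ is named with probability $\pi(m)(1+\omega_0z_m)/(1+\omega_0)$. So $J$ starts with mean $1/(1+\omega_0)$, and for any function $f\ge0$,
$$\mathbb E[f(z)G_0]=\frac{\sqrt{\omega_0}}{1+\omega_0}\sum_m\pi(m)f(z_m).$$
In particular,
$$\mathbb E[|z-1|G_0]\le\tfrac2{100},\qquad\mathbb E[\sqrt z\,G_0]\le\tfrac1{100},\qquad\mathbb E[zG_0]\le\tfrac1{100}.$$
By (5), the saboteur's expected loss in this trial is at most
$$50\cdot\tfrac2{100}\sum_{j\ge0}(2/5)^j=\tfrac53.$$

We also need to bound his ability to make the trial fail. By (3) and (4), the final value of $J$ has mean at most
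$$10^{-4}+5\cdot\tfrac1{100}\sum_{j\ge0}(2/5)^j=10^{-4}+\tfrac1{12}.$$
The final value of $zG$ has mean at most $(2/5)^N/100\le1/250$. If the trial fails, then $\omega\le1$, and so
$$J+zG=\frac{1+z\sqrt\omega}{1+z\omega}\ge1.$$
The probability of failure is thus at most $10^{-4}+\frac1{12}+\frac1{250}<\frac1{10}$.

**Step 5: summing over trials.** Steps 3 and 4 hold for all starting weights. We claim that the saboteur's value at the start of a trial is at most

- $32.5$ if he proposes this trial;
- $5$ if he proposes the next one;
- $2.2$ if he proposes the one after that.

This follows by induction on the number of trials remaining, because
$$30+2.2\le32.5,\qquad\tfrac53+\tfrac{32.5}{10}\le5,\qquad\tfrac53+\tfrac5{10}\le2.2.$$
Initially one agent is in each position. Hence $\sum_iR^i_\varnothing(\theta)\le39.7$ in every state, which proves the first bound.

**Step 6: more agents.** Give every round to a different agent, and take $\lambda=4$ and $\omega_0=49$. Each saboteur now moves only once. So $\sum_i\sum_\theta\mu(\theta)R^i_\varnothing(\theta)$ is the expected sum, along obedient play, of
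$$\sum_\theta x_h(\theta)\max_m\log\frac{x_h(\theta)}{x_{hm}(\theta)}.$$
A proposal contributes at most $\log50$. By the first inequality in (5), a checking round contributes at most
$$\frac{3\omega}{(1+\omega)^2}\sum_\theta|\xi_m(\theta)-b(\theta)|\le\frac{3\sqrt\omega}{1+\omega}.$$
By (3) with $z=1$ and $\rho=4/5$, a trial contributes at most $\log50+3\cdot\frac7{50}\cdot5<6.1$ in expectation. By Step 2, the expected number of trials is at most $25/24$. The product is less than $7$. ∎

### A.4 Proposition 5.2 Proof

Fix a three-agent protocol, with the transfers $t_i(h,\theta)\in[0,B]$ of Lemma 4.2, and fix $\delta,\eta\in(0,1)$. When the protocol ends at $h$, the principal announces $h$ and, with probability $\eta$, an audit. Without an audit she pays nothing.

In an audit, each agent is asked to acquire and report a signal that equals $\theta$ with probability $1-\delta$ and is otherwise uniform on $\Theta$. These reports are not disclosed. Let $\sigma_i(\theta)$ be the score of agent $i$'s audit report, computed from the belief $x_h$. Then $|\sigma_i|\le L:=\log(n/\delta)$. Put
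$$f_i(\theta)=\frac{t_i(h,\theta)}\eta+\kappa\big(\sigma_i(\theta)+L\big)\in[0,B'],\qquad B'=\frac B\eta+2\kappa L.$$
Let $\bar f_i$ be the unweighted average of $f_i$ over states, and let $\hat\theta$ be the audit report of agent $i+1$ (mod $3$). Pay agent $i$
$$\frac{f_i(\hat\theta)+\delta(B'-\bar f_i)}{1-\delta}\ge0.$$

Suppose the others obey. Given $\theta$ and everything agent $i$ observes and does, this payment has mean $f_i(\theta)+\delta B'/(1-\delta)$. Up to a constant, he is thus paid $t_i$ plus $\kappa$ times the score of one further round of his own. The argument in A.2 shows that obedience remains optimal.

The added expected transfer per agent is at most
$$2\eta\kappa L+\frac{\delta(B+2\eta\kappa L)}{1-\delta}.$$
The principal's posterior changes with probability at most $\eta$. Let $\eta\to0$ and then $\delta\to0$. ∎

### A.5 Theorem 6.1 Proof

Fix a mechanism and an equilibrium, and let $F$ be the distribution of the principal's posterior. Let $Q$ be the law under which agent 1 draws his signals as in state $0$ and agent 2 draws his as in state $1$. By the common support in Lemma 4.1, $Q$ is available to agent 1 in state $1$ and to agent 2 in state $0$, and all ratios below are positive and finite.

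Let $X(\theta)$ be the equilibrium probability of $\theta$ given the complete history so far. It changes only when a signal is drawn. Let $A_\theta$ be the sum of the increments of $\log X(\theta)$ over agent 1's rounds, and $B_\theta$ the sum over agent 2's.

**Step 1: privacy does not help.** We show that $w_1(1)\ge-\kappa\,\mathbb E_QA_1$.

Consider a round of agent 1 at private history $g$. Write $a_\theta(s)$ for his experiment, and $\omega$ for his equilibrium odds of state $0$ against state $1$. Then $r_1=(a_1+\omega a_0)/(1+\omega)$. Given $g$, the round's contribution to $\mathbb E_Q\log(P^1_1/P_1)$ is
$$\varphi(\omega)=\sum_s a_0(s)\log\frac{a_1(s)+\omega a_0(s)}{(1+\omega)a_1(s)}.$$
This function is concave, since
$$\varphi''(\omega)=\frac1{(1+\omega)^2}-\sum_s\frac{a_0(s)}{\big(\omega+a_1(s)/a_0(s)\big)^2}\le0$$
by Jensen's inequality and the fact that $a_1/a_0$ has mean one under $a_0$.

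Let $\Omega=X(0)/X(1)$ just before the signal. Given the complete history, the round's expected contribution to $-A_1$ under $Q$ is $\varphi(\Omega)$.

The laws $Q$ and $P_1$ differ only in agent 1's factor, which up to this point is a function of $g$. So they induce the same law of the history so far, conditional on $g$. Therefore
$$\mathbb E_Q[\Omega\mid g]=\mathbb E_{P_1}[\Omega\mid g]=\frac{(1-\mu)P_0(g)}{\mu P_1(g)}=\omega.$$
By concavity, $\varphi(\omega)\ge\mathbb E_Q[\varphi(\Omega)\mid g]$. Summing over his rounds and applying Lemma 4.1 proves the claim. Symmetrically, $w_2(0)\ge-\kappa\,\mathbb E_QB_0$.

**Step 2: the two losses cannot both be small.** Let $P=(1-\mu)P_0+\mu P_1$. On terminal histories,
$$A_0-A_1=\log\frac Q{P_1},\qquad A_0+B_0=\log\frac{P_0}P.$$
Subtracting the second identity from the first, and using Step 1 and Jensen's inequality, gives
$$\frac{w_1(1)+w_2(0)}\kappa\ge\mathbb E_Q\log\frac{QP}{P_0P_1}\ge-\log\sum\frac{P_0P_1}P=\log\frac{\mu(1-\mu)}{\mathbb E_P[X(0)X(1)]}.$$
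The principal's posterior is a conditional expectation of the terminal $X$, and $x(1-x)$ is concave. Hence $\mathbb E_P[X(0)X(1)]\le\int x(1-x)\,dF$.

Exchanging the agents gives the same bound for $w_2(1)+w_1(0)$. All four terms are nonnegative, and each has weight at least $\min\{\mu,1-\mu\}$ in (1). This proves the inequality for each mechanism, and it passes to weak limits. ∎

### A.6 Proposition 6.2 Proof

Fix a mechanism, an equilibrium and a state $\theta$. For a set $A$ of agents, let $P^A_\theta$ be the law when every $i\in A$ draws his signals from $r_i$. Regard $v_A=\sqrt{P^A_\theta}$ as a unit vector, and put $d_\theta(A)=\|v_A-v_\varnothing\|^2$. Lemma 4.1 and the inequality $D(Q\|P)\ge\|\sqrt Q-\sqrt P\|^2$ give
$$w_i(\theta)\ge\kappa\,d_\theta(\{i\}).$$

We combine these bounds by the matching argument of Jayram (2009). For disjoint $A$ and $B$, the product structure gives $P^A_\theta P^B_\theta=P_\theta P^{A\cup B}_\theta$. Thus $\|v_A-v_B\|^2=d_\theta(A\cup B)$. For disjoint sets $A_1,\dots,A_L$, it follows that
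$$\sum_{j<l}d_\theta(A_j\cup A_l)=\sum_{j<l}\|v_{A_j}-v_{A_l}\|^2\le L\sum_jd_\theta(A_j).$$
If $L$ is even, a uniformly random perfect matching contains each pair with probability $1/(L-1)$. So the sets can be merged in pairs while multiplying $\sum_jd_\theta(A_j)$ by at most $L/(L-1)$.

Start with the singletons, padded with empty sets to a power of two, and merge repeatedly. Since $\prod_{j\ge1}(1-2^{-j})\ge1/4$,
$$\sum_iw_i(\theta)\ge\frac\kappa4\,d_\theta(\text{all agents}).$$

When all agents draw from their $r_i$, the law does not depend on $\theta$. By the Cauchy–Schwarz inequality,
$$\sum_\theta\mu(\theta)\,d_\theta(\text{all agents})\ge2-2\sqrt\beta\ge1-\beta,$$
where
$$\beta=\Big\|\sum_\theta\mu(\theta)\sqrt{P_\theta}\Big\|^2=\mathbb E\Big(\sum_\theta\sqrt{\mu(\theta)X(\theta)}\Big)^2$$
and $X$ is the posterior given the complete history. The last integrand is a positive combination of geometric means of coordinates of $X$, so it is concave. Replacing $X$ by the principal's posterior can therefore only raise $\beta$. Now apply (1) and pass to limits. ∎

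### A.7 Corollary 6.3 Proof

Extra agents can be left idle, so $\Lambda_k$ is nonincreasing in $k$. Theorem 5.1 gives the upper bound for $k\ge3$.

For $k=1$, take a first-best $F$ with finite support. Replace each posterior $x$ by $(1-\varepsilon)x+\varepsilon\mu$, with $\varepsilon=\kappa/\bar u$. This lowers $\int V\,dF$ by at most $\varepsilon\bar u=\kappa$ and does not raise $C$. By Lemma 4.2, the one-round rent is at most $\kappa\log(1/\varepsilon)$.

For the lower bounds, take two equally likely states and $V(x)=\bar u\max\{x,1-x\}$. The first-best payoff is at least $\bar u-\kappa\log2$. Given $F$, let $e=\int\min\{x,1-x\}\,dF$. Then $\int V\,dF=\bar u(1-e)$ and $\int x(1-x)\,dF\le e$. By Theorem 6.1, the loss from buying $F$ with two agents is at least
$$\bar ue+\kappa\log\frac1{4e}-\kappa\log2\ \ge\ \kappa\Big(\log\frac{\bar u}\kappa+1-\log8\Big)\ \ge\ \kappa\log\frac{\bar u}\kappa-2\kappa.$$

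Now allow any number of agents. If $e>1/16$, the loss is at least $\bar u/16-\kappa\log2\ge\kappa/16$. If $e\le1/16$, the bracket in Proposition 6.2 is
$$\tfrac12-\int\sqrt{x(1-x)}\,dF\ge\tfrac12-\sqrt e\ge\tfrac14,$$
so the loss is again at least $\kappa/16$. ∎

### A.8 Proposition 7.1 Proof

The function $U$ is concave and nonnegative, and it vanishes at the vertices. For interior $x$, let $\ell(x,\theta)\ge0$ be the value at $e_\theta$ of its tangent plane at $x$. Then $\sum_\theta y(\theta)\ell(x,\theta)\ge U(y)$, with equality at $y=x$.

An agent asked to split the public belief into beliefs $x_m$ is paid
$$\kappa\Big[\max_{m'}\ell(x_{m'},\theta)-\ell(x_m,\theta)\Big]\ge0$$
for report $m$. Up to a constant, his expected payoff from reaching belief $y$ and reporting $m$ is $\kappa\,\mathbb E\big[U(y)-\sum_\theta y(\theta)\ell(x_m,\theta)\big]\le0$. He moves only once, and obedience attains zero, so it is optimal.

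Let $p_j=1-2^{-j}$. For a candidate state $\hat\theta$, the belief at *level* $j$ is $(1-p_j)\mu+p_je_{\hat\theta}$. From level $0$, the belief moves to level $1$ with a candidate drawn from $\mu$. From level $j\ge1$, it moves up one level with probability $2/3$ and down one level with probability $1/3$. This is a martingale whose level tends to infinity, so its truncations approach full revelation. The expected number of visits is $2$ at level $0$, and $3\mu(\hat\theta)$ at each level $j\ge1$ with candidate $\hat\theta$.

At level $0$, bound the maximum in the payment by a sum. Each of the $n$ successor beliefs $x$ satisfies $\mu\le2x$, so $\sum_\theta\mu(\theta)\ell(x,\theta)\le2\bar U$. A visit thus costs at most $2n\kappa\bar U$.

For the other levels, fix $\hat\theta$ and let $\psi(p)=U\big((1-p)\mu+pe_{\hat\theta}\big)$. At the belief with index $p$,
$$\ell(\cdot,\hat\theta)=K(p):=\psi+(1-p)\psi',\qquad\sum_\theta\mu(\theta)\ell(\cdot,\theta)=M(p):=\psi-p\psi'.$$
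Both are nonnegative, $K$ is nonincreasing, and $M$ is nondecreasing. The payment at level $j$ is at most $\kappa$ times the absolute difference between the two successors' values of $\ell(\cdot,\theta)$. Its mean is therefore at most
$$\kappa\Big[K(p_{j-1})-K(p_{j+1})+2^{-j}\big(M(p_{j-1})+M(p_{j+1})\big)\Big].$$

Summed over $j\ge1$, the $K$ terms give at most $2\ell(\mu,\hat\theta)$, whose $\mu$-average is $2U(\mu)\le2\bar U$. Also,
$$\sum_{j\ge0}2^{-j}M(p_j)\le2\int_0^1M=4\int_0^1\psi\le4\bar U,$$
so the $M$ terms give at most $(\frac12+2)\cdot4\bar U=10\bar U$. Expected total transfers are at most
$$2\cdot2n\kappa\bar U+3\cdot12\kappa\bar U=(4n+36)\kappa\bar U.\qquad∎$$
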